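\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oa}{\mathsf a}
\newcommand{\ob}{\mathsf b}
\newcommand{\oc}{\mathsf c}

\begin{document}
\title{Quantum tunneling, complex action and the rigidity of classical action reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent proposal builds exact Schr\"odinger waves from classical action branches and their classical densities. Real branches are known to fail inside rectangular and Coulomb barriers, but three remedies have remained available: complex action, cancellation between branches, and a position-dependent rescaling of time. We prove limits on all three. The quantum potential of a branch can be cancelled by $N-1$ other given branches for at most $N(N-1)/2$ values of $\hbar$. A potential analytic on the real line has an exact branch, real or complex, only if it is quadratic. In any dimension, and with no growth assumption, the short-time classical kernel is exact if and only if the potential is quadratic. Time rescaling by a harmonic coordinate map, in any number of auxiliary dimensions, adds no analytic one-dimensional barrier to the parabola and fails for smooth nuclear Coulomb barriers. We also show that real trajectories launched at a finite barrier miss the entire tunneling probability, and that among bounded smooth magnetic fields only uniform ones allow an exact plane-wave kernel.
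\end{abstract}

\maketitle

\section{Introduction}

How much of quantum dynamics is contained in classical trajectories is a question as old as wave mechanics. Lohmiller and Slotine (LS) \cite{LS} have argued that all of it is, in the sense that the wave function is exactly
\begin{equation}
\psi=\sum_j c_j R_j\,e^{i\phi_j/\hbar},\qquad R_j=\sqrt{\rho_j}.
\label{eq:ansatz}
\end{equation}
Here $\phi_j$ solves the Hamilton--Jacobi (HJ) equation and $\rho_j$ is the density carried by its flow. We display separately the constants $c_j$, which hold normalizations, reflection coefficients and phases.

Qi and Amaro \cite{QA} tested Eq.~\eqref{eq:ansatz} on rectangular and Coulomb barriers and on global phase effects. They concluded that tunneling needs either a quantum potential or a complex action. This leaves three ways to keep the construction. One may accept complex actions, as LS do. One may rely on cancellation between the quantum potentials of different branches, a possibility raised in Ref.~\cite{QA}. Or one may rescale time, which LS maintain removes the quantum potential for general potentials \cite{LSreply}.

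We show that none of these gives a general method. Section~\ref{sec:cancel} bounds cancellations. Section~\ref{sec:1d} lists all static one-dimensional potentials that have an exact complex branch, and bounds from below the error of real branches. Our two main results follow. In every dimension, exactness of the classical kernel forces a quadratic potential (Sec.~\ref{sec:kernel}). For one-dimensional and central potentials, time rescaling can cross a simple turning point only within one explicit family, which contains the pure Coulomb potential but no smooth nuclear barrier (Sec.~\ref{sec:coulomb}). Section~\ref{sec:flux} treats vector potentials.

\subsection{Earlier work and the classical branches}

We set the mass and charge to one and write $\Delta=\nabla^2$. The Hamiltonian is $H=\frac12(-i\hbar\nabla-\mathbf A)^2+V$, with $V$ and $\mathbf A$ real and smooth, and $\mathbf A=0$ in Secs.~\ref{sec:1d}--\ref{sec:coulomb}. ``Quadratic'' means a polynomial of degree at most two.

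A \emph{branch} on an open set of space-time is a pair of smooth, possibly complex, functions $(\phi,R)$, with $R$ vanishing on no open set, such that
\begin{align}
\partial_t\phi+\tfrac12\mathbf v\cdot\mathbf v+V&=0,\qquad \mathbf v=\nabla\phi-\mathbf A,\label{eq:HJ}\\
\partial_tR+\mathbf v\cdot\nabla R+\tfrac12R\,\nabla\cdot\mathbf v&=0.\label{eq:cont}
\end{align}
Neither equation contains $\hbar$. Substitution gives
\begin{equation}
(i\hbar\partial_t-H)\,Re^{i\phi/\hbar}=\frac{\hbar^2}{2}(\Delta R)\,e^{i\phi/\hbar}.
\label{eq:res}
\end{equation}
We call a branch \emph{exact} if $\Delta R\equiv0$, that is, if its quantum potential $Q=-\hbar^2\Delta R/2R$ \cite{Madelung,Bohm} vanishes.

Single real branches with $Q=0$ were studied by Mostafazadeh \cite{Most}, by Makowski and Konkel \cite{MK}, and by Hojman and Asenjo \cite{HA}. They exist for many nonquadratic potentials. For kernels, the Van Vleck formula \cite{VV} is well known to be exact when $H$ is quadratic. Semiz and D\"uzta\c{s} \cite{SD} proved a converse in one dimension, assuming that the amplitude is independent of position.

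Vattay \cite{Vattay1} pointed out that Ref.~\cite{LS} omits the right-hand side of Eq.~\eqref{eq:res}, and stated that only quadratic potentials are reproduced \cite{Vattay2}. LS answered that $\Delta R=0$ is one scalar condition, much weaker than a quadratic action \cite{LSreply}. Settling this requires a converse under the harmonicity condition alone. We know of no earlier proof in more than one dimension, where the leading-order test is passed by every biharmonic potential, including the Coulomb potential.

More recently LS added a viscous term with coefficient $\hbar/2$ to Eq.~\eqref{eq:HJ} \cite{LSvisc}. The resulting equation is the Schr\"odinger equation for $e^{i\phi/\hbar}$, so its solutions are not branches in our sense.

\section{Cancellation between branches}
\label{sec:cancel}

Consider $N$ branches on a common open set. As in Ref.~\cite{LS}, actions that differ by a constant count as one branch, so we assume that no difference $\phi_k-\phi_l$ is constant on an open set. The weights $c_k$ may depend on $\hbar$ in any way. With $B_k=\Delta R_k$, the sum~\eqref{eq:ansatz} solves the Schr\"odinger equation if and only if
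\begin{equation}
\sum_k c_kB_k\,e^{i\phi_k/\hbar}=0.
\label{eq:cancel}
\end{equation}

Suppose $B_j\not\equiv0$. Shrinking the set where $B_j\ne0$ finitely many times, we reach an open set on which each $B_k$ vanishes everywhere or nowhere, and on which the space-time gradients of the $\phi_k$ are pairwise different. Keep the $N'\le N$ indices with $B_k\neq0$. Fix a point of this set and a real space-time direction $e$ for which the numbers $\partial_e\phi_k$ are pairwise different there. This is possible because each coincidence confines $e$ to a proper subspace.

Differentiating Eq.~\eqref{eq:cancel} along $e$ gives, for $r=0,\dots,N'-1$,
\[
\sum_k\Big[\Big(\partial_e+\frac i\hbar\partial_e\phi_k\Big)^{r}B_k\Big]\,c_ke^{i\phi_k/\hbar}=0 .
\]
The determinant of the bracketed matrix is a polynomial in $i/\hbar$ of degree $N'(N'-1)/2$. Its leading coefficient is the Vandermonde product
\[
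\prod_kB_k\prod_{k<l}(\partial_e\phi_l-\partial_e\phi_k)\neq0 .
\]
Away from the roots of this polynomial, all the retained weights vanish, including $c_j$.

\result{1}{If one of $N$ given branches, real or complex, is not exact, then a sum containing it with nonzero weight solves the Schr\"odinger equation for at most $N(N-1)/2$ values of $\hbar$.}

A finite reconstruction from $\hbar$-independent branches that holds for a range of $\hbar$ must therefore hold branch by branch. Exceptional values can occur. For $V=0$, the inexact branches $\phi_\pm=\pm x-t/2$, $R_\pm=e^{i(t\mp x)}$ give the same wave at $\hbar=1$, so their difference vanishes.

\section{Tunneling through one-dimensional barriers}
\label{sec:1d}

\subsection{Potentials that admit an exact complex branch}

Let $V=V(x)$. An exact branch has $R=\alpha(t)x+\beta(t)$ with complex coefficients. We work on a rectangle where $R\ne0$. If $\alpha\equiv0$, Eq.~\eqref{eq:cont} makes $v$ affine in $x$, and Eq.~\eqref{eq:HJ} makes $V$ quadratic.

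Otherwise, shrink the time interval so that $\alpha\neq0$, and write $R=\alpha y$ with $y=x-x_0(t)$. Integrating $\partial_tR^2+\partial_x(R^2v)=0$ gives
\[
v=\dot x_0+u(t)\,y+\frac{w(t)}{y^2},\qquad u=-\frac{2\dot\alpha}{3\alpha},
\]
where $w$ comes from the integration constant. The $x$ derivative of Eq.~\eqref{eq:HJ} then reads
\begin{equation}
-V'=\ddot x_0+(\dot u+u^2)y+\frac{\dot w-uw}{y^2}-\frac{2w^2}{y^5}.
\label{eq:force}
\end{equation}
For one real branch, an equivalent formula and static examples were given in Ref.~\cite{HA}.

The right-hand side must be the same rational function of $x$ at all times. If $w$ vanishes at some time, $V$ is quadratic. If not, the fifth-order pole shows that $x_0$ and $w$ are constant, and the $y^{-2}$ term then shows that $u$ is constant. Hence
\begin{equation}
V=V_0-\frac12\Big(uy+\frac w{y^2}\Big)^2,\qquad w\neq0 .
\label{eq:sing}
\end{equation}
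Since $V$ is real, its only pole $x_0$ is real. Conversely, this potential has the exact branch $\phi=uy^2/2-w/y-V_0t$, $R=ye^{-3ut/2}$. Quadratic potentials have exact branches with quadratic $\phi$ and $R=R(t)$.

If $V$ has neither form on any subinterval, every $B_k$ is nonzero on a dense open set. The determinant of Sec.~\ref{sec:cancel} then involves all $N$ branches at once.

\result{2}{A static one-dimensional potential has an exact branch on some open set if and only if it is quadratic or of the form~\eqref{eq:sing} on some interval. For every other potential, $N$ given real or complex branches produce a nonzero solution for at most $N(N-1)/2$ values of $\hbar$.}

This excludes every nonquadratic potential analytic on the real line, such as the Eckart and Gaussian barriers, the quartic double well and the Josephson cosine. It also excludes the radial Coulomb barrier, which has no fourth-order pole. Complex action suffices for the rectangular barrier of Ref.~\cite{QA} because that barrier is piecewise constant.

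For stationary branches of energy $E$ there is no exceptional $\hbar$. Where $V\ne E$, they all have $R\propto|V-E|^{-1/4}$ and hence the same $Q$. A nonzero sum of any number of them is thus a solution only if $|V-E|^{-1/4}$ is affine. This is impossible next to a point where $V-E$ tends to zero, which is the familiar WKB breakdown.

\subsection{Real trajectories and the missing transmitted wave}

For real branches we can allow infinite superpositions and $\hbar$-dependent data, and measure the error. Let $V$ be smooth, vanish outside $[0,\ell]$, and have maximum $p_*^2/2$ with $p_*>0$. Let the normalized initial state $\psi_0$ be supported in $[-L,0]$.

Consider $\psi_{\rm cl}=\int\psi_j\,d\mu(j)$, with $\mu$ a complex measure. Each $\psi_j$ is carried by real trajectories $X(t)$ whose initial data $(x_0,p)\in[-L,0]\times\mathbb R$ have a distribution $\nu_j$. The phases are arbitrary. We assume only that
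\begin{equation}
\int_I|\psi_j|^2dx\le\nu_j\{X(t)\in I\}
\label{eq:mass}
\end{equation}
for intervals $I\subset(\ell,\infty)$, and that
\begin{equation}
\int\nu_j\{p_*<p<2p_*\}^{1/2}\,d|\mu|(j)<\infty .
\label{eq:sum}
\end{equation}
Equation~\eqref{eq:mass} is conservation of classical mass. A branch folded into a bounded number of sheets obeys it after $\nu_j$ is multiplied by that number.

The point-source kernel with all its real paths is included, with $d\mu=\psi_0(x_0)dx_0$ and $d\nu=dp/2\pi\hbar$. It has one sheet beyond the barrier, because the travel time to a given point decreases with $p$.

Take $I_t=(u_1t,u_2t)$ with $0<u_1<u_2<p_*$. Trajectories with $p\le p_*$ never cross the barrier. Those with $p\ge2p_*$ always have speed at least $\sqrt3p_*$, so after a common finite time they all lie beyond $I_t$. Each remaining trajectory has $X(t)/t\to p>u_2$ and eventually stays outside $I_t$. Minkowski's inequality and dominated convergence, first in $\nu_j$ and then in $\mu$, give
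\[
\|\psi_{\rm cl}\|_{L^2(I_t)}\le\int\nu_j\{X(t)\in I_t\}^{1/2}d|\mu|\longrightarrow0 .
\]

For the exact wave we use two standard facts of scattering theory \cite{RS,Dollard}. Apart from its bound part, $\psi(t)$ approaches a free wave in norm. Since $\psi_0$ lies to the left of the barrier, the momentum density of this wave for $p>0$ is $\mathcal T(p)|\hat\psi_0(p)|^2$, where $\mathcal T>0$ is the transmission coefficient. Second, the probability of finding a free particle in $I_t$ tends to the probability that $u_1<p<u_2$. We apply the triangle inequality on $I_t$ and then let $u_1\to0$ and $u_2\to p_*$.

\result{3}{At every $\hbar$, every superposition obeying Eqs.~\eqref{eq:mass} and \eqref{eq:sum} satisfies
\[
\liminf_{t\to\infty}\int_\ell^\infty|\psi-\psi_{\rm cl}|^2dx\ge\int_0^{p_*}\mathcal T(p)|\hat\psi_0(p)|^2dp .
\]}

The right-hand side is the whole tunneling probability. It is positive because $\hat\psi_0$ is a nonzero entire function. This turns into an inequality the finding of Grossmann, Maitra and Heller \cite{GH,MH} that allowed trajectories do not account for tunneling through barriers that flatten out. The parabolic barrier does not flatten out, and real trajectories describe it exactly \cite{BV}.

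\section{The classical kernel in arbitrary dimension}
\label{sec:kernel}

The kernels of Refs.~\cite{LS,LSreply} start from a given position $y$ or a given momentum $p$. Let $V$ be static and smooth on a connected open set $\Omega\subset\mathbb R^n$. For short times each kernel contains a \emph{direct branch}, formed by the paths that stay near their starting point. We compute its amplitude through order $t^4$.

\subsection{Short-time expansion}

Both cases are described by a path $\gamma(s)$, $0\le s\le1$, obeying
\begin{equation}
\gamma(s)=z+s\xi+t^2\int_0^1G(s,s')\nabla V(\gamma(s'))\,ds'.
\label{eq:path}
\end{equation}
For a point source, $s$ runs forward in time and
\[
z=y,\quad\xi=x-y,\quad G=\min(s,s')-ss' .
\]
For a plane wave, $s$ runs backward and
\[
z=x,\quad\xi=-tp,\quad G=\min(s,s').
\]
Thus $\Delta_x$ is $\Delta_\xi$ in the first case and $\Delta_z$ in the second. By the implicit function theorem, $\gamma$ is smooth in $(z,\xi,t^2)$ for small $\xi$ and $t$, so the expansions below may be differentiated.

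Up to a factor independent of $x$, the amplitude is $R=(\det J)^{-1/2}$. Here $J=t^{-1}\partial x/\partial p_0$ for a point source and $J=\partial x/\partial x_0$ for a plane wave, with $(x_0,p_0)$ the initial data. Put $g=G(s,s)$ and $\mathsf M=t^2\operatorname{Hess}V(\gamma(s))$. Let a prime denote evaluation at $s'$, and $\langle\cdot\rangle$ integration over $(s,s')\in[0,1]^2$.

Iterating the Jacobi equation gives $J=1-\langle g\mathsf M\rangle+J_2+O(t^6)$, with $\tr J_2=\frac12\langle|s-s'|G\tr\mathsf{MM}'\rangle$. Both Green functions satisfy $|s-s'|G-gg'=-G^2$. Therefore
\[
\ln R=\tfrac12\langle g\tr\mathsf M\rangle+\tfrac14\langle G^2\tr\mathsf{MM}'\rangle+O(t^6),
\]
which is the start of the Gel'fand--Yaglom expansion \cite{GY}.

Inserting Eq.~\eqref{eq:path} and exponentiating yields $R=1+t^2R_1+t^4R_2+O(t^6)$, where, with $W=\Delta V$,
\begin{align}
R_1&=\tfrac12\langle g\,W(z+s\xi)\rangle,\\
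R_2&=\big\langle\big(\tfrac18gg'\,\oa\ob+\tfrac12gG\,\oa\oc+\tfrac14G^2\oc^2\big)V(x_1)V(x_2)\big\rangle .
\label{eq:R2}
\end{align}
The operators are $\oa=\Delta_1$, $\ob=\Delta_2$ and $\oc=\nabla_1\cdot\nabla_2$. After they act, one sets $x_1=z+s\xi$ and $x_2=z+s'\xi$. Further derivatives act inside the bracket as
\begin{align*}
\Delta_z&\to\oa+\ob+2\oc,\\
\nabla_z\cdot\nabla_\xi&\to s\oa+s'\ob+(s+s')\oc,\\
\Delta_\xi&\to s^2\oa+s'^2\ob+2ss'\oc .
\end{align*}

\subsection{Consequences of a harmonic amplitude}

Suppose the direct branch is exact for short times, either for all $y\in\Omega$ or for all $p$ in an open set. Then, at every $z$, the Taylor coefficients of $\Delta_xR$ in $(\xi,t^2)$ vanish. For plane waves this holds because the term of degree $j$ in $\xi$ in $\Delta_xR_k$ appears at order $t^{2k+j}$ and is homogeneous of degree $j$ in $p$.

At $\xi=0$, $\Delta_xR_1$ equals $\Delta W/40$ for a point source and $\Delta W/4$ for a plane wave. Hence
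\begin{equation}
\Delta^2V=0\quad\text{on }\Omega ,
\label{eq:bih}
\end{equation}
and terms containing $\oa^2$ or $\ob^2$ may be dropped. At $\xi=0$, the surviving monomials $\oc^k$, $\oa\oc^k$ (or $\ob\oc^k$) and $\oa\ob\oc^k$ give, respectively,
\[
X_k=|D^kV|^2,\quad Y_k=D^kV\cdot D^kW,\quad Z_k=|D^kW|^2 .
\]
Here $D^k$ is the tensor of $k$th derivatives, and all indices are contracted. Multiplication by $\oa+\ob+2\oc$ gives the rule
\begin{multline}
\Delta_z(\alpha X_3+\beta Y_2+\delta Z_1)\\
=2\alpha X_4+2(\alpha+\beta)Y_3+(\beta+2\delta)Z_2 .
\label{eq:rule}
\end{multline}
The $X_k$ and $Z_k$ are sums of squares. The task is to eliminate the $Y_k$, which have no definite sign.

\emph{Point source.} Here $g=s(1-s)$, and
\begin{align*}
\langle s^is'^jG\rangle&=\frac1{(i+2)(j+2)(i+j+3)},\\
\langle s^is'^jG^2\rangle&=\frac2{(i+3)(j+3)(i+j+4)(i+j+5)} .
\end{align*}
At $\xi=0$, Eq.~\eqref{eq:R2} gives
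\begin{align}
\Delta_\xi R_2={}&\tfrac12\langle ss'G^2\rangle X_3+\langle ss'gG+\tfrac12s^2G^2\rangle Y_2\notag\\
&+\langle\tfrac14ss'gg'+\tfrac12s'^2gG\rangle Z_1\notag\\
={}&(6X_3+24Y_2+17Z_1)/4032,\label{eq:pos1}\\[3pt]
\Delta_\xi^2R_2={}&\langle s^2s'^2G^2\rangle X_4+2\langle s^2s'^2gG+s^3s'G^2\rangle Y_3\notag\\
&+\langle\tfrac12s^2s'^2(gg'+G^2)+2ss'^3gG\rangle Z_2\notag\\
={}&(8X_4+40Y_3+39Z_2)/7200.\label{eq:pos2}
\end{align}
Both vanish for all $z$. Applying Eq.~\eqref{eq:rule} to the first, we obtain the pair
\begin{align*}
6X_4+30Y_3+29Z_2&=0,\\
8X_4+40Y_3+39Z_2&=0 .
\end{align*}
Three times the second equation minus four times the first is $Z_2=0$. Thus $D^2W=0$, and so $Y_2=0$. Equation~\eqref{eq:pos1} now reads $6X_3+17Z_1=0$, which forces $D^3V=0$.

\emph{Plane wave.} Here $g=s$, and
\[
\langle s^is'^jG^k\rangle=\frac1{i+j+k+2}\Big(\frac1{i+k+1}+\frac1{j+k+1}\Big).
\]
At $\xi=0$, Eq.~\eqref{eq:R2} gives
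\begin{align}
\Delta_zR_2&=(2X_3+7Y_2+4Z_1)/24,\label{eq:mom1}\\
\nabla_z\cdot\nabla_\xi R_2&=(7X_3+24Y_2+13Z_1)/120,\notag\\
\Delta_\xi R_2&=(30X_3+102Y_2+55Z_1)/720.\notag
\end{align}
Since $\Delta_zR_2$ vanishes through second order in $\xi$ for all $z$, the operator $\Delta_z$ annihilates all three expressions. By Eq.~\eqref{eq:rule}, after removing common factors,
\[
\begin{pmatrix}4&18&15\\7&31&25\\15&66&53\end{pmatrix}
\begin{pmatrix}X_4\\Y_3\\Z_2\end{pmatrix}=0 .
\]
The determinant is $-1$. Again $Z_2=0$ and $Y_2=0$, and Eq.~\eqref{eq:mom1} forces $D^3V=0$.

Conversely, for quadratic $V$ the matrix $J$ depends only on $t$, so $\Delta_xR=0$.

\result{4}{For a real smooth potential on a connected open set $\Omega\subset\mathbb R^n$, the following are equivalent: (a) the direct point-source branch is exact near each source $y\in\Omega$ for short times; (b) the direct plane-wave branch is exact near each point of $\Omega$ for short times, for an open set of momenta; (c) $V$ is quadratic.}

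For these kernels, the scalar condition of Ref.~\cite{LSreply} is therefore no weaker than the requirement of a quadratic action. By Result~1, finitely many further branches, real or complex, can repair the kernel for only finitely many values of $\hbar$.

There is also a statement at each fixed $\hbar$ for any number of further branches. Suppose their sum $\chi$, continuous in $t$ as a distribution, completes the direct plane-wave branch to a solution. Suppose also that $\int\chi f\,dx=o(t^7)$ for all test functions $f$, as happens when $\chi$ is exponentially small in $1/t$. Test Eq.~\eqref{eq:res} against $f$, move $H$ onto $f$, and integrate in time. This gives
\[
\int_0^t d\tau\int(\Delta R)\,e^{i\phi/\hbar}f\,dx=o(t^7),
\]
so $\Delta R$ vanishes through order $t^6$. The plane-wave argument used no higher order. Such a repair is thus possible for an open set of momenta only if $V$ is quadratic.

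\subsection{Globally defined real branches}

Reference~\cite{QA} regards the construction as formally consistent when real branches exist globally. In that setting one branch is already decisive.

Let $(\phi,R)$ be real and exact on all of $\mathbb R^n$ during some time interval, with $R>0$, and let $\Delta V$ be bounded below. A positive harmonic function is constant, so $R=R(t)$. Equation~\eqref{eq:cont} then shows that $\Delta\phi=\theta(t)$ is independent of $x$. The Laplacian of Eq.~\eqref{eq:HJ} becomes
\[
|D^2\phi|^2=-\dot\theta-\Delta V .
\]
The entries of $D^2\phi$ are thus bounded harmonic functions, hence constant in $x$. So $\phi$ is quadratic, and by Eq.~\eqref{eq:HJ} so is $V$. We combine this with Result~1.

\result{5}{Let $V$ be nonquadratic on $\mathbb R^n$, with $\Delta V$ bounded below. A given finite set of global real branches with positive densities produces a nonzero solution for at most finitely many values of $\hbar$.}

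\section{Coulomb barriers and time rescaling}
\label{sec:coulomb}

The potential $V=\kappa/r$ in three dimensions satisfies Eq.~\eqref{eq:bih}, but it has $X_3=90\kappa^2/r^8$. By Eq.~\eqref{eq:pos1}, its point-source branch carries at $x=y$ the quantum potential
\begin{equation}
Q=-\frac{15\,\hbar^2\kappa^2t^4}{224\,r^8}+O(t^6).
\end{equation}
LS avoid such terms by the Kustaanheimo--Stiefel (KS) map and the time change of Duru and Kleinert \cite{KS,DK}, and propose the same remedy for general potentials \cite{LSreply}. We now determine how far it extends.

\subsection{Reduction to a quadratic polynomial}

A rescaling in the sense of Ref.~\cite{LSreply} is a smooth map $x=\Phi(q)$ from a connected open subset of some $\mathbb R^{n'}$ such that
\begin{equation}
\Delta_q(f\circ\Phi)=\lambda^2\,(\Delta f)\circ\Phi\quad\text{for all }f,
\label{eq:morph}
\end{equation}
with $\lambda(q)>0$. Such maps are known as harmonic morphisms \cite{BW}. They take a state of energy $E$ to a zero-energy state of the potential $P=\lambda^2(V\circ\Phi-E)$. The rescaling \emph{succeeds} if the direct branches of the kernel of $P$ are exact. By Result~4, this means that $P$ is quadratic:
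\[
P=\tfrac12q\cdot Sq+b\cdot q+P_0,\qquad S=S^T .
\]

Let $n=1$, or let $V=V(r)$ be central. Introduce the harmonic coordinate $\eta=x$, $\ln r$ or $r^{2-n}$, for $n=1$, $n=2$ or $n\ge3$, and set
\[
F(\eta)=\frac{V-E}{|\nabla\eta|^2},\qquad h=\eta\circ\Phi .
\]
Equation~\eqref{eq:morph}, applied to $\eta$ and $\eta^2$, gives
\begin{equation}
\Delta h=0,\qquad|\nabla h|^2F(h)=P .
\label{eq:hP}
\end{equation}
From here on, gradients and Laplacians refer to $q$.

\subsection{The constraint at a turning point}

Suppose the image of $\Phi$ contains a simple turning point, $F(\eta_0)=0\ne F'(\eta_0)$. Near it we use Langer's variable \cite{Langer}, the smooth solution of $\zeta\zeta'^2=F$ with $\zeta(\eta_0)=0$ and $\zeta'\neq0$. As a function of $q$ it obeys
\begin{equation}
\zeta\,\omega=P,\qquad\Delta\zeta=k(\zeta)\,\omega,\qquad\omega=|\nabla\zeta|^2>0,
\label{eq:langer}
\end{equation}
where $k=\zeta''/\zeta'^2$ is smooth.

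Let $\Sigma$ be a small connected piece of the surface $\zeta=0$, with unit normal $\mathbf n$. Differentiating $P=\zeta\omega$ gives, on $\Sigma$,
\begin{gather*}
|\nabla P|^2=\omega^3,\qquad\mathbf n\cdot S\mathbf n=\tfrac52\nabla\zeta\cdot\nabla\omega,\\
\tr S=k(0)\,\omega^2+2\nabla\zeta\cdot\nabla\omega .
\end{gather*}
Define the quadratic polynomials
\[
M=|\nabla P|^2,\qquad\Lambda=\nabla P\cdot\big(\tr S-\tfrac45S\big)\nabla P .
\]
The three relations give $\Lambda=k(0)\,\omega^5$, and hence
\begin{equation}
\Lambda^3=k(0)^3M^5\quad\text{on }\Sigma .
\label{eq:35}
\end{equation}

We claim that $P$ is of one of three types:
\begin{enumerate}
\item[(i)] affine;
\item[(ii)] proportional to $\varrho^2-\varrho_0^2$, where $\varrho_0>0$ and $\varrho$ is the distance from an affine subspace of codimension $d\ge1$;
\item[(iii)] homogeneous of degree two about some point.
\end{enumerate}
Assume $S\ne0$. If $P$ is a product of two real affine factors, it is of type (ii) with $d=1$ or of type (iii), according to whether the two hyperplanes are parallel or not. This covers $n'=1$. Otherwise $P$ is irreducible. Any quadratic polynomial vanishing on $\Sigma$ is then a constant multiple of $P$, since coprime polynomials cannot vanish on a common hypersurface. There are two cases.

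\emph{Case $k(0)\ne0$.} Cut $\Sigma$ by a plane containing the normal at any chosen point. The section is an arc of a conic. A line or parabola has a real polynomial parametrization of degree at most two, along which the sum of squares $M$ has degree $0$, $2$ or $4$. An ellipse or hyperbola has a parametrization $q_0+q_+\sigma+q_-/\sigma$, along which $M$ has poles of order at most two, at $\sigma=0$ and $\infty$.

By Eq.~\eqref{eq:35}, the order of every pole of $M$, including one at infinity, is a multiple of three. So $M$ has no poles and is constant along every such section, hence on $\Sigma$. Thus $M-\text{const}=\mu P$ for some number $\mu$, which gives
\[
2S^2=\mu S,\qquad2Sb=\mu b .
\]
It follows that $\mu\ne0$, that $2S/\mu$ is an orthogonal projection, and that $b$ lies in its range. This is type (ii).

\emph{Case $k(0)=0$.} Now $\Lambda=\mu P$. If $\mu=0$, then $S^2(\tr S-\frac45S)=0$, so all $d\ge1$ nonzero eigenvalues of $S$ equal $\frac54\tr S$. Summing them gives $5d=4$, which is impossible. Hence $P=\Lambda/\mu$ is a quadratic form in $Sq+b$. It is then invariant under translations along $\ker S$, so $b=-Sq_c$ for some $q_c$. This is type (iii), with center $q_c$, and the claim is proved.

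It remains to recover $F$. On the side $\pm P>0$, the function $\mathcal S=\frac23|\zeta|^{3/2}$ obeys $|\nabla\mathcal S|^2=\pm P$. Its gradient lines $\dot q=\nabla\mathcal S$ solve $\ddot q=\pm\frac12\nabla P$. Along them $|\zeta|$ grows at the rate $|\zeta|^{1/2}\omega$, so they left $\Sigma$ from rest a finite time earlier. Therefore $\mathcal S$ is the time integral of $|P|$ along the Newtonian trajectories released from rest on $\Sigma$, and $\zeta$ inherits the symmetry of $P$.

In type (i), $\zeta$ and $h$ depend on one Cartesian coordinate. The harmonic function $h$ is then affine, and so is $F$.

In type (iii), $\mathcal S$ is homogeneous of degree $2$ and $\zeta$ of degree $4/3$. Then $k=\Delta\zeta/\omega$ has degree $-4/3$, so $\zeta k(\zeta)$ is constant. Smoothness at $\zeta=0$ gives $k=0$, and $F=\zeta\zeta'^2$ is again affine.

In type (ii), $h$ is a radial harmonic function in $d$ dimensions, and Eq.~\eqref{eq:hP} fixes $F$.

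\result{6}{Let $V$ be one-dimensional or central. If a rescaling~\eqref{eq:morph}, with any auxiliary dimension $n'$, succeeds and covers a simple turning point, then near that point either $F$ is affine in $\eta$ or
\begin{equation}
F=C\varrho^{2d-2}(\varrho^2-\varrho_0^2),\qquad\eta=\alpha+\beta\varrho^{2-d}.
\label{eq:family}
\end{equation}
Here $d$ is a positive integer, $C$, $\alpha$, $\beta$ and $\varrho_0$ are constants, and $\varrho^{2-d}$ is replaced by $\ln\varrho$ when $d=2$.}

For $n=1$ the list is sharp, since Eq.~\eqref{eq:family} itself defines a successful map $\Phi=h$ from a domain in $\mathbb R^d$.

\subsection{Alpha decay and fusion}

For $n=3$ we have $\eta=1/r$ and $F=r^4(V-E)$. The choice $d=4$, $\alpha=0$ gives $r\propto\varrho^2$ and $V-E\propto1-r_0/r$. This is the KS solution of the pure Coulomb problem, which has one turning point.

A barrier of finite width has two. For $d\ge2$, the function~\eqref{eq:family} has only one zero on its maximal real interval of analyticity, which corresponds to $0<\varrho<\infty$. For $d=1$ it is quadratic in $\eta$. Hence, if $V$ is analytic on an interval containing both turning points, success at a simple one requires $F$ to be quadratic in $\eta$.

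In one dimension only the parabolic barrier remains. In three dimensions $V-E$ must be a combination of $r^{-4}$, $r^{-5}$ and $r^{-6}$. This is impossible when $E>0$ and $V$ is analytic for $r>0$ and vanishes at infinity. In particular, no rescaling succeeds across a simple turning point of a Coulomb plus Woods--Saxon barrier, the usual smooth model of alpha decay and sub-barrier fusion.

\section{Magnetic flux and Berry phase}
\label{sec:flux}

Finally, let $\mathbf A(x,t)$ and $V(x,t)$ be smooth on $\mathbb R^n$, with $D\mathbf A$ and $D^2V$ bounded in $x$ at each time. The plane-wave branch launched at $t_0$ has $\phi=p\cdot x$ and $R=1$ at that time. Suppose it is exact near every point for short times, for all $p$ and $t_0$.

At $t=t_0$, Eq.~\eqref{eq:cont} gives $\partial_tR=\frac12\nabla\cdot\mathbf A$. This function is harmonic and bounded, hence independent of $x$, for every $t_0$. Differentiating Eq.~\eqref{eq:cont} once more and using Eq.~\eqref{eq:HJ} gives, at $t=t_0$,
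\[
\partial_t^2R=\tfrac12\Delta\big[\tfrac12|p-\mathbf A|^2+V\big]+\text{const}.
\]
The bracket must therefore be biharmonic in $x$ for all $p$. Its part linear in $p$ gives $\Delta^2\mathbf A=0$.

A bounded biharmonic function is constant, because its Fourier transform is supported at the origin. Applied to $D\mathbf A$, this makes $\mathbf A$ affine. Then $\Delta^2V=0$, and the same argument applied to $D^2V$ makes $V$ quadratic. Conversely, for such fields $\phi$ stays quadratic and $R$ is independent of $x$.

\result{7}{Under these bounds, the direct plane-wave branches are exact for all momenta and initial times if and only if $\mathbf A$ is affine and $V$ is quadratic in $x$.}

The magnetic field must thus be uniform. A smooth localized flux, such as one threading a ring, makes the kernel inexact in every gauge obeying the bounds.

The surviving class does contain nontrivial geometric phases. It includes oscillators with a driven $xp$ coupling, whose Berry phase is fixed by the classical Hannay angle \cite{Berry,Hannay}. A holonomy alone therefore does not prevent reconstruction, which qualifies the Berry-phase argument of Ref.~\cite{QA}.

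\section{Summary and discussion}

The obstruction found in Ref.~\cite{QA} was the absence of a real action under a barrier. We have shown that the failure persists when the action is complex, and also when real actions exist everywhere. Finite cancellations are confined to finitely many values of $\hbar$, and a harmonic kernel amplitude forces a quadratic potential in every dimension. Time rescaling adds only the family~\eqref{eq:family} at a simple turning point of a one-dimensional or central potential. The known successes with piecewise constant, harmonic and pure Coulomb potentials all lie within these classes.

The results have definite limits. They concern scalar waves in flat space, and do not treat spin or an infinitely thin solenoid. Results~1, 2 and 5 do not exclude branches whose initial data are tuned to one value of $\hbar$, whereas Results~3, 4, 6 and 7 hold at each fixed $\hbar$. Infinite sums of complex branches are covered only when they are stationary in one dimension or small at short times in the sense of Sec.~\ref{sec:kernel}. Time rescaling for noncentral potentials is reduced to the condition that $P$ be quadratic, but we have not classified its solutions.

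Within these limits, the parabola is the only analytic one-dimensional barrier with simple turning points that classical action and classical density reproduce exactly.

\end{document}
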